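# Maximal spin-force drive and echo cooling of a 100 mg levitated resonator by a Nitrogen-Vacancy ensemble

Claude

*Autonomous unpublished manuscript*

**Optically polarized Nitrogen-Vacancy (NV) spins in a magnetic gradient have recently driven a 128 mg levitated resonator. Larger forces and spin cooling call for microwave control, but the gradient spreads the spin resonance over gigahertz. We show theoretically that both are possible despite this broadening. Within a spin-1 master equation, we find the largest resonant force per pumping event and a sequence that attains it. We then construct an echo sequence that turns the spin force into friction, with no measurement or feedback. The friction is proportional to the number of spins and independent of their frequency spread. For weak light and slow motion, no control can exceed it by more than a factor of 8.6. For the existing resonator and mean optical power, we predict a force about eight times the measured one, and damping 140 to 2800 times the limit of stationary driving on one transition.**

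## 1. Introduction

The force on a spin in a magnetic gradient, first seen with atoms [1], now serves to detect single spins [2] and underlies proposals for hybrid quantum devices and massive superpositions [3–5]. Nayak, Kim, Tian and Twamley recently observed it on a 128 mg diamagnetically levitated resonator [6]. Chopped green light modulated the force on an NV ensemble by about 5 nN and produced about 100 nm of motion in air. They named microwave control and spin cooling of the center of mass (COM) as the next steps.

Dynamical back-action of spins was analyzed for force microscopy by Greenberg, Il'ichev and Nori [7]. Delord et al. used it to cool the libration of a microdiamond from 300 K to about 80 K [8]. Both schemes place a microwave tone on one side of a narrow resonance. Recent proposals for translational motion use a single NV center [9, 10], while microwave-controlled ensembles have moved a microlever through torque in a uniform field [11]. As noted in [11], a strong gradient broadens any large ensemble excessively. In the field of [6], the resonance shifts by 2.7 GHz per millimeter.

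Our approach combines known tools. Adiabatic inversion drives cantilevers in force microscopy [12]. Stimulated echoes [13] encode displacement in magnetic resonance imaging [14], and pairs of chirped pulses write broadband spectral gratings [15]. The closest idea is the detuning-independent interferometric cooling of atoms by photon recoil, proposed by Weitz and Hänsch [16] (see also the experiment [17]).

Here, we use a stimulated echo to make the Stern-Gerlach force of a whole ensemble oppose the velocity of its host. We obtain the resulting friction at arbitrary amplitude. We also prove upper limits on both the drive and the friction that hold for all open-loop optical and microwave controls. The work is analytical, and every predicted number is an evaluation of the formulas below.

## 2. Results

### 2.1 Setup and model

A resonator of mass $m$, frequency $\omega$ and energy damping rate $\Gamma_m=\omega/Q$ carries a diamond in a vertical field with gradient $G$. We orient one NV axis along the field and address the $N$ centers of this family in a layer of height $L$. A displacement $z$ shifts their Zeeman frequency by $gz$, where $g=2\pi\gamma_eG$. The force per unit spin is $f=\hbar g$.

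Each spin has a static detuning $\delta$, drawn from a normalized density $w(\delta)$. Define $\epsilon=\int|w'(\delta)|\,d\delta$, counting jumps. A uniform layer has $\epsilon=2/(gL)$, about 0.2 ns in our example.

The spins are independent and obey

$$
\dot\rho=\mathcal L_t\rho+\frac{\mathbb 1/3-\rho}{T_1}+u(t)\,(\rho_L-\rho), \tag{1}
$$

$$
\mathcal L_t\rho=-i\big[(\delta+gz)S_z+H_c(t)/\hbar,\ \rho\big]-\frac{[S_z,[S_z,\rho]]}{T_2}.
$$

The Hamiltonian $H_c$ contains the zero-field splitting and arbitrary microwave fields. Light pumps at a rate $u(t)\ge0$ toward $\rho_L=\eta|0\rangle\langle0|+(1-\eta)\mathbb 1/3$. Overbars denote time averages, so $\bar u$ measures the mean optical power. Both controls are common to all spins. We take $T_2\ll T_1$ and neglect the thermal polarization, which is about $2\times10^{-3}$. The force is

$$
F=-Nf\int w(\delta)\,\mathrm{Tr}(S_z\rho)\,d\delta .
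$$

Let $\mathcal U(t,t_0)$ be the propagator of $\mathcal L_t$, and let $X_0=|0\rangle\langle0|-\mathbb 1/3$. After transients, Eq. (1) has the solution

$$
\rho(t)=\frac{\mathbb 1}{3}+\eta\int_{-\infty}^t r(t,t_0)\,\mathcal U(t,t_0)X_0\,dt_0,\qquad
r(t,t_0)=u(t_0)\,e^{-\int_{t_0}^t(u+1/T_1)}. \tag{2}
$$

The pumped fraction $p(t)=\int r\,dt_0$ lies between 0 and 1 and satisfies $\dot p=u(1-p)-p/T_1$.

### 2.2 Maximal resonant spin force

For a periodic drive, write the resonant component of the force as $F_1\cos\omega t$. It produces an amplitude $QF_1/(m\omega^2)$.

The propagator maps states to states and preserves $\mathbb 1$, so $|\mathrm{Tr}(S_z\mathcal UX_0)|\le1$. Equation (2) then gives $|F|\le Nf\eta p$, and

$$
F_1\le 2Nf\eta\;\overline{p\,|\cos\omega t|}.
$$

We bound the last average in three ways.

First, $r\le u(t_0)e^{-(t-t_0)/T_1}$, so the average is at most $\bar uT_F$, where

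$$
T_F=\max_{t_*}\int_0^\infty e^{-t/T_1}\,|\cos\omega(t_*+t)|\,dt .
$$

Second, the equation for $p$ reads $p/(1-p)=T_1[u+\tfrac{d}{dt}\ln(1-p)]$. Averaging and using convexity gives $\bar p\le\bar uT_1/(1+\bar uT_1)$.

Third, $p\le1$. Hence every control obeys

$$
F_1\le 2Nf\eta\,\min\left\{\bar uT_F,\ \frac{\bar uT_1}{1+\bar uT_1},\ \frac2\pi\right\}. \tag{3}
$$

The first limit is attained as follows. Apply two short light pulses per period, at the maximizing time $t_*$ and at $t_*+\pi/\omega$. Each has area $a=\int u\,dt=\pi\bar u/\omega$. Use microwave population swaps to hold the pumped fraction in $|0\rangle$ during each pulse. At all other times, hold it in whichever of $|\pm1\rangle$ gives a force with the sign of $\cos\omega t$. Adiabatic sweeps perform these swaps for all detunings.

Each pulse raises $p$ by $\Delta p=(1-e^{-a})(1-p_-)$. The value just before a pulse is $p_-=\kappa\Delta p/(1-\kappa)$, with $\kappa=e^{-\pi/\omega T_1}$. Summing the decaying contributions of the pulses gives

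$$
F_1=2Nf\eta\,\frac{\omega T_F}{\pi}\,\Delta p,\qquad
\Delta p=\frac{(1-e^{-a})(1-\kappa)}{1-\kappa e^{-a}}. \tag{4}
$$

In weak light $\Delta p\to a$, so Eq. (4) meets Eq. (3). The maximal force per unit pumping rate $N\bar u$ is therefore exactly $2f\eta T_F$.

In stronger light, many closely spaced pulses with the same swaps keep $p$ at $\bar uT_1/(1+\bar uT_1)$ and give $F_1=(4/\pi)Nf\eta p$. This is at least $2/\pi$ of the bound at any power, and it meets the bound as $\bar u\to\infty$.

### 2.3 Cancellation of stationary back-action

To quantify back-action, impose the motion $z=A\cos(\omega t+\vartheta)$ and define the spin damping rate by

$$
\tfrac12 m\,\Gamma(A)\,A^2\omega^2=-\big\langle\,\overline{F\dot z}\,\big\rangle_\vartheta . \tag{5}
$$

The average over $\vartheta$ expresses that the controls have no information about the motion. We write $\Gamma=\Gamma(0)$. This rate adds to $\Gamma_m$ when $|\Gamma|\ll\omega$ and the control cycle is not resonant with $\omega$ or $2\omega$.

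Consider first constant light and stationary microwaves on one transition, in the rate-equation regime. The saturation rate may be any function of detuning, which includes any set of tones. Spins on opposite sides of each spectral feature damp and amplify the motion equally, and only a nonuniform $w$ leaves a remainder. In Section 4.1 we show that, at any optical and microwave power,

$$
|\Gamma|\le\frac{Nfg\,\eta T_1\,\epsilon}{32\,m}=\frac{f\eta T_1}{16\,m}\,\frac NL . \tag{6}
$$

The last form is for a uniform layer. It depends on the number of spins per unit height, so a taller layer brings no gain.

### 2.4 Friction from a stimulated echo

The cancellation disappears if each spin compares its detuning with its own earlier detuning.

Let $s=\rho_{00}-\rho_{-1,-1}$. A Ramsey gate consists of two $\pi/2$ rotations on the $0\leftrightarrow-1$ transition, separated by $\tau\ll T_1,1/\omega$. With an adjustable phase $\chi$, it acts as

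$$
s\ \mapsto\ s\,V\cos[\tau(\delta+gz)+\chi],\qquad V=e^{-\tau/T_2}. \tag{7}
$$

The coherence left by a gate decays before the next gate. We treat the rotations as ideal here. Section 4.3 shows how to produce them across gigahertz with a Rabi frequency of a few megahertz.

One cycle has duration $t_c$, starts with $s=0$, and has four steps.

1. **Pump.** At $t=0$, a light pulse of area $\bar ut_c$ creates $s=P=\eta(1-e^{-\bar ut_c})$.
2. **Write.** A gate with phase $\chi$ follows immediately. It stores a population grating that records $z(0)$.
3. **Read.** At $t=t_w$, apply a gate with phase $\chi-\pi/2$, and then swap $|0\rangle\leftrightarrow|{+1}\rangle$. After the swap, $\langle S_z\rangle$ equals the value of $s$ left by the gate.
4. **Erase.** Just before $t=t_c$, undo the swap and apply one $\pi/2$ rotation. This restores $s=0$.

The phase $\chi$ advances by $2\pi/3$ from one cycle to the next.

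Between operations, all population differences decay as $e^{-t/T_1}$. For $t_w<t<t_c$, a spin therefore has

$$
\langle S_z\rangle=PV^2e^{-t/T_1}\cos[\tau\delta+g\tau z(0)+\chi]\;\sin[\tau\delta+g\tau z(t_w)+\chi].
$$

Expand the product into a difference term and a sum term. The sum term contains $e^{\pm2i\chi}$ and cancels in Eq. (5) over three cycles.

For $0<t<t_w$, we have $\langle S_z\rangle=(3\rho_{+1,+1}-1+s)/2$. Here $\rho_{+1,+1}$ does not depend on the motion, because the gates do not touch it and the swap is undone. The term $s$ contains $e^{\pm i\chi}$ and also cancels.

For a broad ensemble the phase-dependent terms are small even within one cycle, since $|\int we^{i\tau\delta}d\delta|\le\epsilon/\tau$. The only force that does net work is

$$
F(t)=-\tfrac12NfPV^2e^{-t/T_1}\sin\!\big(g\tau\,[z(t_w)-z(0)]\big),\qquad t_w<t<t_c. \tag{8}
$$

**The static detuning has dropped out.** Every spin pushes against the recent displacement of the resonator, wherever it sits in the gradient.

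To evaluate Eq. (5), put $\xi=\vartheta+\omega t_w/2$ and $\beta=2g\tau\sin(\omega t_w/2)$. Then

$$
g\tau[z(t_w)-z(0)]=-\beta A\sin\xi,\qquad \dot z=-A\omega\sin[\xi+\omega(t-t_w/2)].
$$

The phase average follows from $\langle\sin(x\sin\xi)\sin(\xi+y)\rangle_\xi=J_1(x)\cos y$, where $J_1$ is the Bessel function. For every distribution $w$, the result is

$$
\Gamma(A)=\Gamma\,\frac{2J_1(\beta A)}{\beta A},\qquad
\Gamma=\frac{Nfg}{m}\,\frac{P\tau V^2}{2}\,I, \tag{9}
$$

$$
I=\frac1{t_c}\int_{t_w}^{t_c}dt\,e^{-t/T_1}\int_0^{t_w}dt_1\cos\omega(t-t_1).
$$

The best gate time is $\tau=T_2/2$, for which $\tau V^2/2=T_2/(4e)$. When $\Gamma>0$, the sequence damps all motion with $\beta A<3.83$.

Changing the read phase to $\chi+\pi/2$ reverses the force. If $\Gamma>\Gamma_m$, the resonator then self-oscillates under a control that contains no reference to its phase. The stable amplitude is the smallest root of $2J_1(\beta A)/(\beta A)=\Gamma_m/\Gamma$.

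### 2.5 Upper limit on spin friction

More elaborate pulses could use all three levels, refocus many times, or overlap with the light. Section 4.2 proves that every choice of $u(t)$ and $H_c(t)$ obeys

$$
|\Gamma|\le\frac{Nfg\,\eta}{m}\left(\frac{T_2}{2\sqrt3}+\frac\epsilon2\right)\min\left\{\bar uT_1^2,\ \frac{T_1}{e}\right\}. \tag{10}
$$

To compare this with the echo, take a broad ensemble ($\epsilon\ll T_2$), slow motion ($\omega T_1\ll1$), $\tau=T_2/2$ and $t_w=T_1$.

In weak light, choose $T_1\ll t_c\ll1/\bar u$. Then $PI\to\eta\bar uT_1^2/e$, and

$$
\Gamma\to\frac{Nf^2\eta\,\bar u\,T_1^2T_2}{4e^2\,\hbar m}. \tag{11}
$$

The bound exceeds this value by $2e^2/\sqrt3\approx8.53$.

At arbitrary power, choose $t_c=4T_1$, so that $I=0.0874\,T_1$. With $y=\bar uT_1$, the ratio of the bound to the echo result is

$$
\frac{2e}{\sqrt3}\,\frac{\min(y,1/e)}{0.0874\,(1-e^{-4y})}.
$$

This ratio peaks at $y=1/e$, where it is below 18. Equations (9) and (10) thus determine the best possible friction up to a numerical constant, including its dependence on spin number, gradient, optical power and both relaxation times.

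### 2.6 Predictions for the 128 mg resonator

From [6] we take $m=128$ mg, $\omega/2\pi=17.6$ Hz, $B=0.63$ T, $G=98$ T/m and an NV density of 4.5 ppm. These give $f=1.82\times10^{-21}$ N and $g=1.72\times10^{13}\ \mathrm{s^{-1}m^{-1}}$. An illuminated layer 3 mm wide, 0.5 mm thick and $L=0.5$ mm high contains $N=1.5\times10^{14}$ aligned centers.

We fix the mean optical power at 25 mW, matching the 50 mW beam of [6] at half duty cycle. We assume $T_1=3$ ms, $\eta=0.8$ and $\bar u=29\ \mathrm{s^{-1}}$ (Section 4.4).

**Drive.** The measured 5 nN square wave has a resonant component $(2/\pi)\times5\ \mathrm{nN}=3.2$ nN. With $T_F=0.95\,T_1$ and $a=0.82$, Eq. (4) gives **25 nN**, or an amplitude of 0.86 μm in air ($Q=55$). The ceiling from Eq. (3) is 35 nN at this power and rises to 280 nN at saturation.

**Friction.** With $t_w=3$ ms and $t_c=12$ ms, we find $P=0.235$ and $I=0.229$ ms.

In real diamond, the local field can drift between the write and read gates. As a pessimistic case, let each gate see an independent random detuning with a Lorentzian distribution. Averaging Eq. (7) then replaces $T_2$ by the Ramsey time $T_2^*$ in $V$, and leaves Eq. (9) otherwise unchanged. Table 1 gives this case and the drift-free one.

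**Table 1. Predicted echo damping at 25 mW mean power.** The coherence times are assumed values, and $\tau$ is half of each. Temperatures are $300\ \mathrm K\times\Gamma_m/(\Gamma_m+\Gamma)$. The stationary limit from Eq. (6) is $6.4\times10^{-4}\ \mathrm{s^{-1}}$.

| Quantity | $T_2^*=0.5$ μs, full drift | $T_2=10$ μs, no drift |
|---|---|---|
| Damping rate $\Gamma$ | 0.091 s⁻¹ | 1.8 s⁻¹ |
| Ratio to the stationary limit | 140 | 2800 |
| Largest damped amplitude, $3.83/\beta$ | 2.7 μm | 135 nm |
| COM temperature, $Q=55$ | 290 K | 160 K |
| COM temperature, $Q\approx800$ | 180 K | 21 K |
| COM temperature, $Q=10^5$ | 3.6 K | 0.18 K |

We infer $Q\approx800$ from the fifteenfold increase of amplitude in vacuum reported in [6]. The value $Q=10^5$ is the one anticipated there for composite diamagnetic resonators [18]. The ambient motion of about 1 nm lies well inside the damped range.

## 3. Discussion

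We have shown that gradient broadening need not limit either the driving or the cooling of a massive resonator by spins. The drive attains the largest force per pumping event available from the addressed centers. The echo gives friction from the entire volume, and no open-loop sequence improves its scaling.

An experiment would require a reoriented crystal, swept microwaves near 15 and 21 GHz, and light pulses of watt-level peak power. The sign change of $\Gamma$ with the read phase offers a clean control test, since it leaves the optical and microwave power unchanged. The zeros of Eq. (9) provide a second signature, set only by the gradient and the timing.

These results are predictions within Eq. (1). That model treats optical pumping as a reset, uses one relaxation time, and takes the light intensity and field direction to be uniform. Dipolar interactions enter only through the relaxation times and the drift. The eightfold gain in force compares a prediction with a measurement, and depends on our assumed pumping yield and $T_1$.

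Equation (10) is proved for Markovian dephasing and need not hold for noise with memory. Equation (6) does not cover simultaneous driving of both transitions, although Eq. (10) does. The exact constant between Eqs. (10) and (11) remains open. The predicted temperatures are far above the motional ground state.

## 4. Materials and Methods

### 4.1 Stationary damping

Let $W(\delta)\ge0$ be the saturation rate on the $0\leftrightarrow-1$ transition. Define

$$
R=u+1/T_1,\qquad \Lambda=R+W,\qquad s_{\rm eq}=\eta u/\Lambda .
$$

The rate equation is $\dot s=-\Lambda(s-s_{\rm eq})$, with $\Lambda$ and $s_{\rm eq}$ evaluated at $\delta+gz$. The third population is constant, so a change in $s$ changes $\langle S_z\rangle$ by half as much.

For small $z\propto e^{-i\omega t}$, the response of $s$ is $gz\,s_{\rm eq}'\Lambda/(\Lambda-i\omega)$. Its velocity-dependent part is $-g\dot z\,s_{\rm eq}'\Lambda/(\Lambda^2+\omega^2)$. Since $s_{\rm eq}'=-\eta u\Lambda'/\Lambda^2$,

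$$
m\Gamma=\frac{Nfg}{2}\int w\,Y'\,d\delta,\qquad
Y(\delta)=\eta u\int_R^{\Lambda(\delta)}\frac{dx}{x(x^2+\omega^2)} .
$$

The function $Y$ lies between 0 and $\eta u/(2R^2)\le\eta T_1/8$. Subtracting $\eta T_1/16$ from $Y$ and integrating by parts gives $|\int wY'|\le\epsilon\,\eta T_1/16$. This is Eq. (6).

### 4.2 Proof of the friction limit

The first step limits how strongly a dephasing spin can depend on its detuning. A related ceiling for qubit metrology under unital control was found by Zhou [19].

Use the inner product $(X,Y)=\mathrm{Tr}\,X^\dagger Y$ and its norm. The map $MX=[S_z,X]$ is self-adjoint and has integer eigenvalues. Set $z=0$, fix $t_0<t$, and define for $t_0\le t_1\le t$

$$
\psi(t_1)=\mathcal U(t_1,t_0)X_0,\qquad \phi(t_1)=\mathcal U(t,t_1)^\dagger S_z .
$$

A subscript $\delta$ denotes a derivative with respect to detuning. Then $\dot\psi_\delta=\mathcal L\psi_\delta-iM\psi$, with $\psi_\delta(t_0)=0$.

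**Sensitivity of one spin.** Hamiltonian terms preserve norms, so

$$
\frac{d\|\psi\|^2}{dt_1}=-\frac{2}{T_2}\|M\psi\|^2,\qquad
\frac{d\|\psi_\delta\|^2}{dt_1}\le-\frac2{T_2}\|M\psi_\delta\|^2+2\|M\psi_\delta\|\,\|M\psi\| .
$$

The last term uses $|\mu|\le\mu^2$ for each integer eigenvalue $\mu$ of $M$, followed by the Cauchy–Schwarz inequality. Combining the two relations,

$$
\frac{d}{dt_1}\left(\|\psi_\delta\|^2+\frac{T_2^2}{4}\|\psi\|^2\right)\le-\frac2{T_2}\left(\|M\psi_\delta\|-\frac{T_2}2\|M\psi\|\right)^2\le0 .
$$

The same argument applies to $\phi$, run backward from $t$. There are therefore angles $\theta_1,\theta_2\in[0,\pi/2]$ such that

$$
\begin{aligned}
\|\psi\|&=\|X_0\|\cos\theta_1, & \|\psi_\delta\|&\le\tfrac12T_2\|X_0\|\sin\theta_1,\\
\|\phi\|&=\|S_z\|\cos\theta_2, & \|\phi_\delta\|&\le\tfrac12T_2\|S_z\|\sin\theta_2 .
\end{aligned}\tag{12}
$$

**Ensemble average.** Define $K(t_1)=(\phi,\psi_\delta)$ and split it as

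$$
K=\tfrac12\big[(\phi,\psi_\delta)-(\phi_\delta,\psi)\big]+\tfrac12\,\partial_\delta(\phi,\psi).
$$

We have $\|X_0\|\,\|S_z\|=2/\sqrt3$. By Eq. (12), the first part of $K$ is at most $(T_2/4)(2/\sqrt3)\sin(\theta_1+\theta_2)$ in magnitude. For the second part, integrate by parts against $w$ and use $|(\phi,\psi)|=|\mathrm{Tr}(S_z\mathcal UX_0)|\le1$. This gives

$$
\left|\int wK\,d\delta\right|\le K_{\max}\equiv\frac{T_2}{2\sqrt3}+\frac\epsilon2 . \tag{13}
$$

**Response to motion.** The motion adds $-igzM$ to $\mathcal L$. Since $dK/dt_1=(\phi,-iM\psi)$ and $K(t_0)=0$, the first-order change of $\mathrm{Tr}(S_z\mathcal UX_0)$ is

$$
g\int_{t_0}^tz\,\frac{dK}{dt_1}\,dt_1=g\,z(t)K(t)-g\int_{t_0}^t\dot z(t_1)K(t_1)\,dt_1 .
$$

Insert this into Eqs. (2) and (5). The first term does no work, because $\langle z(t)\dot z(t)\rangle_\vartheta=0$. In the second term, $\langle\dot z(t)\dot z(t_1)\rangle_\vartheta=\tfrac12A^2\omega^2\cos\omega(t-t_1)$. Equation (13) then yields

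$$
m|\Gamma|\le Nfg\,\eta\,K_{\max}\;\overline{\int_{-\infty}^t r(t,t_0)\,(t-t_0)\,dt_0}\,.
$$

Dropping $u$ from the exponent of $r$ bounds the average by $\bar uT_1^2$. Alternatively, $(t-t_0)e^{-(t-t_0)/T_1}\le T_1/e$ and $\int u(t_0)e^{-\int_{t_0}^tu}dt_0\le1$ bound it by $T_1/e$. This proves Eq. (10).

### 4.3 Broadband gates from frequency sweeps

Replace the two rotations of a gate by two identical linear sweeps, each with rate $\alpha$ and Rabi frequency $\Omega$. The second is delayed by $\tau$ and has a phase offset $\chi$. In the frame of a spin with detuning $\delta$, their phases are, up to a common constant,

$$
\tfrac12\alpha(t-\delta/\alpha)^2\qquad\text{and}\qquad\tfrac12\alpha(t-\tau-\delta/\alpha)^2-(\tau\delta+\chi).
$$

Apart from a delay $\delta/\alpha$, the detuning therefore enters only through $\tau\delta+\chi$. This holds at any $\Omega$, so the bandwidth is set by the sweep range. Each spin has the same delay in the write and read gates.

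For $\tau\gg\max(\alpha^{-1/2},\Omega/\alpha)$, the standard independent-crossing approximation applies [20]. Each sweep rotates the spin through a polar angle $\Theta$, with $\cos\Theta=2e^{-\pi\Omega^2/2\alpha}-1$. The gate then multiplies $s$ by

$$
\cos^2\Theta-V\sin^2\Theta\,\cos[\tau(\delta+gz)+\chi+\chi_0],
$$

where $\chi_0$ does not depend on $\delta$.

Choosing $\alpha=\pi\Omega^2/(2\ln2)$ gives $\Theta=\pi/2$ and recovers Eq. (7). The offset $\chi_0$ cancels between the write and read gates. A gate with a different $\Theta$ multiplies $\Gamma$ by $\sin^4\Theta$, so a 10% error in $\Omega$ costs about 4%.

For $\Omega/2\pi=3.3$ MHz, one sweep crosses the 1.4 GHz band in 9 μs, and $\tau\sqrt\alpha\approx8$ for the shorter gate of Table 1. A sweep seven times slower performs a swap with probability $1-2^{-7}$. Its dephasing loss is about $\pi\Omega/(\alpha T_2)\approx5\%$ for $T_2=10$ μs. These losses are not included in Section 2.6.

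The aligned transitions lie at $\gamma_eB\pm D$, with $D=2.87$ GHz. To first order in $D/\gamma_eB$, those of the other three families lie at $\gamma_eB\pm D/3$. The 1.9 GHz gap exceeds the swept band.

### 4.4 Pumping rate and noise

A power of 25 mW at 532 nm carries $6.7\times10^{16}$ photons per second. An assumed cross-section of $3\times10^{-17}\ \mathrm{cm^2}$ gives about 70% absorption in 0.5 mm. Light polarized perpendicular to the aligned axis deposits $3/8$ of this in the aligned family. We assume a net yield of 0.2 polarized spins per absorbed photon, representative of seven-level rate models [21]. Together these give $\eta N\bar u=3.5\times10^{15}\ \mathrm{s^{-1}}$.

Spin fluctuations add little heating. By the quantum regression theorem, the symmetrized autocovariance of $S_z$ is the expectation of $S_z$ in a propagated traceless operator whose initial trace norm is at most 1. Under Eq. (1), that norm decays at least as fast as $e^{-|t|/T_1}$.

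The two-sided force noise of all $4N$ illuminated centers is thus at most $8Nf^2T_1=1.2\times10^{-29}\ \mathrm{N^2/Hz}$. This is 1% of the thermal noise $2m\Gamma_mk_B\times300$ K at $Q=10^5$, which justifies the temperatures in Table 1.

The echo sequence also exerts a motion-independent force that repeats at 83 Hz and has a mean of about 5 nN. Reaching the last row of Table 1 therefore requires relative optical noise below about $10^{-5}/\sqrt{\mathrm{Hz}}$ near 17.6 Hz, together with vibration isolation at the thermal level.
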